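\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{theorem}

\def\Res{\mathop{\mathrm{Res}}}
\def\ord{\mathop{\mathrm{ord}}\nolimits}
\def\rk{\mathop{\mathrm{rk}}}
\def\ch{\mathop{\mathrm{ch}}\nolimits}
\def\Sym{\mathop{\mathrm{Sym}}\nolimits}
\def\rPic{\mathrm{Pic}}
\def\bL{\mathbf{L}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cW{\mathcal{W}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cP{\mathcal{P}}
\def\h{\mathfrak{h}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}
\def\qed{{\hfill $\Diamond$} \bigskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
}

\title{The Wen--Zee and Wen--Niu conjectures for general model states in the Fractional Quantum Hall Effect}
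\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A model of the fractional quantum Hall effect prescribes how a holomorphic wave function must vanish when particles collide. Every incompressible model is expected to describe a topological phase. Its filling fraction should be rational, its degeneracy on a closed surface should stay bounded as the number of particles grows, and its states should form a projectively flat bundle whose slope is given by the filling fraction.

We prove these properties for arbitrary vanishing conditions, with incompressibility understood cohomologically: the higher cohomology of the sheaf of wave functions vanishes up to a density strictly greater than the maximal one. We use no explicit wave functions and no conformal field theory. Incompressibility forces the generating series that counts states to be algebraic. The Chern character in every genus is then a sum of residues on one algebraic curve, and a $p$-adic congruence shows that the degeneracy is periodic in the number of particles. The hypothesis holds for all lowest Landau level anyon models that stay below their critical density, including the Laughlin, Moore--Read and Read--Rezayi models.
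\end{abstract}

\section{Introduction: from vanishing conditions to topological phases}

\subsection{Model states}

Let $C$ be a closed Riemann surface of genus~$g$. A magnetic field of total flux~$d$ is described by a holomorphic line bundle $L\to C$ of degree~$d$, whose holomorphic sections form the lowest Landau level. A model state of $N$ particles is a symmetric or antisymmetric section of $L^{\boxtimes N}$ with prescribed vanishing along the diagonals of~$C^N$. Laughlin states vanish to order~$b$ when two particles meet. Bosonic Read--Rezayi states~\cite{RR} vanish when $k+1$ particles meet, and $k=2$ gives the Moore--Read states~\cite{MR}.

We want to treat all such rules at once. Fix a number $n\geq1$ of internal states and a sign~$\eps$, equal to $1$ for bosons and $-1$ for fermions. For a Riemann surface~$U$, possibly open or disconnected, consider holomorphic functions on open subsets of $U^N$ with values in $(\C^n)^{\otimes N}$ that are multiplied by~$\eps$ when two particles are exchanged. They form a locally free sheaf $\cW_N(U)$ on the symmetric power $S^NU$.

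\begin{definition}
A {\em model} assigns to every $U$ and $N$ a coherent subsheaf $\cF_N(U)\subset\cW_N(U)$, with the following properties.
\begin{enumerate}
\item $\cF_0=\cW_0$ and $\cF_1=\cW_1$.
\item The assignment is compatible with holomorphic open embeddings.
\item On the subset $S^iU_1\times S^jU_2$ of $S^{i+j}(U_1\sqcup U_2)$ we have $\cF_{i+j}=\cF_i\boxtimes\cF_j$.
\end{enumerate}
\end{definition}

In other words, the conditions do not depend on a local coordinate, and they constrain separate clusters of particles independently. We do not bound the size of the clusters or the orders of vanishing.

\subsection{The vector bundle of states}

The line bundle $L^{\boxtimes N}$ descends to a line bundle $\bL$ on $S^NC$. A {\em state} is a section of $\cF_N\otimes\bL$. Let $L$ vary in a universal family over $\rPic^d(C)$, normalized to have zero first Chern class on $\mathrm{point}\times\rPic^d(C)$. Denote by $\pi$ the projection $S^NC\times\rPic^d(C)\to\rPic^d(C)$ and put
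$$
V=V_{N,d}=\pi_*(\cF_N\otimes\bL).
$$
When the higher cohomology vanishes on all fibers of~$\pi$, this is a vector bundle whose fibers are the spaces of states. Its rank is the degeneracy. Up to a sign convention, $c_1(V)/\rk V$ is the Hall conductance, see~\cite{KZ}. We write $\theta$ for the class of the theta divisor on $\rPic^d(C)$.

\subsection{Incompressibility}

\begin{definition}\label{Def:inc}
A model is {\em incompressible} if for every closed Riemann surface~$C$ there are real numbers $0<\mu_1<\mu_2$ such that, for all large~$N$ and every~$L$ of degree~$d$,
\begin{align*}
H^0(S^NC,\cF_N\otimes\bL)&=0 \qquad \text{if } d<\mu_2N,\\
H^i(S^NC,\cF_N\otimes\bL)&=0 \qquad \text{if } d>\mu_1N \text{ and } i\geq1.
\end{align*}
\end{definition}

The first line bounds the density $N/d$. The second asks that a Kodaira-type vanishing theorem continue to hold a little beyond that bound. For the Laughlin model, the results of~\cite{KZ} show that any $b-1<\mu_1<\mu_2<b$ will do. The definition mentions neither rational numbers nor the number of states.

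\subsection{Prior state of the art}

Klevtsov and Zvonkine~\cite{KZ} discuss four conjectures from the physics literature. For a general incompressible state they read as follows.

\paragraph{A. The shift formula} (Wen--Zee~\cite{WZ}). The densest states satisfy $N/\nu=d+\sigma$, where the filling fraction~$\nu$ is rational and $\sigma$ depends only on the genus.

\paragraph{B. Topological degeneracy} (Wen--Niu~\cite{WN}). The number of completely filled states does not grow with~$N$. It is a multiple of~$q^g$, where $q$ is the denominator of~$\nu$. A periodic dependence on~$N$ has to be allowed, since the Moore--Read degeneracy depends on the parity of~$N$~\cite{RG}.

\paragraph{C. The Hall conductance.} For completely filled states it equals $\nu\theta$.

\paragraph{D. Projective flatness.} Completely filled states form a projectively flat bundle. This property was proposed in~\cite{KZ2} as a test of topological order, together with the problem of applying the test beyond Laughlin states.

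\bigskip

For Laughlin states, \cite{KZ} proves A, B, C and the consequence of~D for Chern classes. The computation was extended to multilayer states in~\cite{AD} and to moving quasi-holes in~\cite{DK}. Eum~\cite{Eum} proved that the $L^2$ metric on the Laughlin bundle is asymptotically projectively flat. These works rely on the sheaf of wave functions being an explicit line bundle.

Arguments that apply to general states start from a structural assumption. Moore and Read~\cite{MR} begin with a rational conformal field theory. Wen and Wang~\cite{WW} impose a cluster condition, which builds in a rational filling fraction. Bachmann, Bols, De~Roeck and Fraas~\cite{BBDF} derive a rational Hall conductance for gapped lattice systems, assuming a bounded number of locally indistinguishable ground states. Here both rationality and bounded degeneracy are conclusions.

\subsection{Main mathematical results}

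\subsubsection{The four conjectures}

\begin{theorem}[Topological order]\label{thm:main}
To every incompressible model are attached a positive rational number $\nu=a/q$, in lowest terms, and rational numbers $S$ and $S_0$ with the following properties. Put $\sigma(0)=S_0$ and $\sigma(g)=S(1-g)$ for $g\geq1$. Let $C$ have genus~$g$ and let $N$ be large.
\begin{enumerate}
\item[\rm A.] There are no states with $N/\nu-d>\sigma(g)$. Among the values of $N/\nu-d$ for which states exist for infinitely many~$N$ there is a largest one, and it depends only on~$g$. It equals $\sigma(g)$ for $g=1$ and for an infinite set of genera with bounded gaps.
\end{enumerate}
Suppose now that $(N,d)$ is {\em completely filled}, meaning $N/\nu=d+\sigma(g)$.
\begin{enumerate}
\item[\rm B.] The rank of $V$ is a periodic function of~$N$, and this function depends only on~$g$. Its values are divisible by~$q^g$. For $g=1$ they do not exceed $1/(1-\mu_1\nu)$.
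\item[\rm C.] We have $\ch(V)=\rk V\cdot e^{-\nu\theta}$.
\item[\rm D.] The bundle $V$ is semistable and projectively flat.
\end{enumerate}
\end{theorem}

\subsubsection{The spectral curve and the Chern character}

Theorem~\ref{thm:main} comes from a formula that allows any number of quasi-holes.

\begin{theorem}[Chern character]\label{thm:ch}
To every incompressible model are attached a smooth projective curve~$\Sigma$ and rational functions $t,\lambda,\kappa$ on~$\Sigma$, such that every pole of~$\lambda$ is a pole of~$t$ and the following holds. For every~$C$, every $\mu>\mu_1$, all large~$N$ and all $d\geq\mu N$,
\begin{equation}\label{Eq:main}
\ch(V_{N,d})=-\sum_{P:\,\lambda(P)=\infty}\Res_P\;
t^{-N}\lambda^d\kappa^{1-g}
\exp\left(-\theta\,\frac{d\log\lambda}{d\log t}\right)\frac{dt}{t}.
\end{equation}
\end{theorem}

We call $\Sigma$ the {\em spectral curve}. The curve and the three functions are determined by the numbers of states on the sphere. The filling fraction is the maximum of $\ord_P\lambda/\ord_Pt$ over the poles of~$\lambda$. If $\cP$ is the set of poles where this maximum is reached, then in the completely filled case
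\begin{equation}\label{Eq:Verlinde}
\rk V=\sum_{P\in\cP}|\ord_Pt|\cdot\bigl(t^{-N}\lambda^d\kappa^{1-g}\bigr)(P).
\end{equation}
This has the form of a Verlinde formula, although no conformal field theory enters its proof.

\subsubsection{A source of incompressible models}

For a real number $c\geq0$, the {\em anyon model} with parameters $(c,n,\eps)$ consists of the germs $\psi\in\cW_N$ for which
$$
|\psi|^2\prod_{i<j}|z_i-z_j|^{-2c}
$$
is locally integrable. Equivalently, $\psi\prod(z_i-z_j)^{-c}$ is a normalizable wave function of anyons in the lowest Landau level. The field felt by these anyons vanishes at the critical density $N/d=1/c$.

\begin{theorem}[Vanishing]\label{thm:anyon}
Suppose there is a $\mu_2>c$ such that, for large~$N$, the anyon model has no states on the sphere with $d<\mu_2N$. Then the model is incompressible. On every~$C$ one can use this $\mu_2$ and any $\mu_1\in(c,\mu_2)$.
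\end{theorem}

Section~\ref{Ssec:comp} verifies the hypothesis in the first two of the following cases.

\paragraph{Laughlin and Halperin states.} An integer $c=m$ with $\eps=(-1)^{m+1}$ gives the $n$-component Halperin states at the Jain fractions $n/(mn+1)$. For $n=1$ these are the Laughlin states, and~\eqref{Eq:main} becomes the main formula of~\cite{KZ}.

\paragraph{Moore--Read and Read--Rezayi states.} The values $n=1$, $\eps=(-1)^M$ and $c=M+2/(k+1)$, with integers $M\geq0$ and $k\geq1$, give all the bosonic and fermionic Read--Rezayi models.

\paragraph{The ferromagnet.} For $(c,n,\eps)=(1,2,-1)$ the two vanishing statements of Definition~\ref{Def:inc} hold for every $\mu_2<1$ and every $\mu_1>1$. The densest states on the sphere have $d=N-1$ and form the space $\Sym^N\C^2$, of dimension $N+1$. So the overlap $\mu_1<\mu_2$ cannot be dropped.

\subsubsection{What is not proved}

Definition~\ref{Def:inc} is an algebraic hypothesis, and we do not derive it from a spectral gap. It can fail for multilayer systems, for example for two uncoupled layers at filling~$1/3$. For a general model we do not show that $S_0=S$, or that the sum~\eqref{Eq:Verlinde} is nonzero in every genus. Finally, part~D concerns the Picard variety, and we do not identify the projectively flat connection with the Berry connection.

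\subsection{Notation}

\begin{itemize}
\item $K$ is the canonical line bundle;
\item $\varpi:U^N\to S^NU$ is the quotient map;
\item $\delta:U\to S^kU$ is the embedding of the small diagonal;
\item $[t^N]$ is the coefficient of~$t^N$, and $D=t\,d/dt$;
\item $w_P=-\ord_Pt$ for a point $P\in\Sigma$.
\end{itemize}

\section{Factorizable sheaves on $S^NC$ (after A.~Okounkov)}

In this section the model is arbitrary. We write $R\pi_*$ for the alternating sum of the higher direct images.

\begin{proposition}\label{Prop:universal}
There are integers $b_k,b'_k$, $k\geq1$, depending only on the model, such that the power series
$$
\lambda=\prod_{k\geq1}\bigl(1-(\eps t)^k\bigr)^{-kb_k},
\qquad
\kappa=\prod_{k\geq1}\bigl(1-(\eps t)^k\bigr)^{-b'_k}
$$
satisfy, for all $C$ and~$d$,
\begin{equation}\label{Eq:universal}
\sum_{N\geq0}t^N\ch R\pi_*(\cF_N\otimes\bL)
=\lambda^d\kappa^{1-g}\exp(-\theta\,D\log\lambda).
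\end{equation}
\end{proposition}

The case $N=1$ shows that $\lambda=1+nt+\cdots$, so $\lambda$ is not constant. The factor~$k$ in the exponents of~$\lambda$ will be the reason for the bounded degeneracy.

The proposition refines Okounkov's factorization lemma \cite[Lemma~5.3.4]{Ok}, see also~\cite{Ren}. We need the dependence on $C$ and~$L$, so we give a proof. It uses Quillen's Lie algebra of a cocommutative coalgebra~\cite{Qu}.

\subsection{The coalgebra of a model}

Consider sequences $(\cG_N)_{N\geq0}$ of bounded complexes of coherent sheaves on the spaces $S^NU$. Their convolution is
$$
(\cG*\cG')_N=\bigoplus_{i+j=N}s_*(\cG_i\boxtimes\cG'_j),
$$
where $s:S^iU\times S^jU\to S^NU$ adds divisors. The maps~$s$ are finite, so convolution is an exact symmetric monoidal structure. We regard $\cW$ and $\cF$ as such sequences. The $N$th term is placed in degree~$0$ for bosons and in degree~$N$ for fermions.

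A function that is (anti)symmetric in $i+j$ particles is (anti)symmetric in the first~$i$ and in the last~$j$. The resulting inclusions $\cW_{i+j}\to\cW_i*\cW_j$ make $\cW$ a graded cocommutative coalgebra.

The sequence $\cF$ is a subcoalgebra. Indeed, by factorization, the image of a section of $\cF_{i+j}$ in $(\cW_i/\cF_i)\boxtimes\cW_j$ is supported on the divisor where the two groups of particles meet. The sheaf $\cW_j$ is locally free, and this divisor contains no open part of a fiber of the projection to $S^iU$. So there are no nonzero sections with such support. The same applies to the other factor.

Let $\cF_+$ be the part of $\cF$ with $N\geq1$. The cobar complex $\Omega\cF$ is the tensor algebra on $\cF_+[-1]$, with the differential induced by the coproduct. By cocommutativity the differential preserves the free Lie algebra $\h=(\h_k)_{k\geq1}$ on $\cF_+[-1]$, and $\Omega\cF$ is the enveloping algebra of~$\h$. The Poincar\'e--Birkhoff--Witt theorem gives a functorial isomorphism of complexes
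\begin{equation}\label{Eq:PBW}
\Omega\cF\simeq\Sym\h.
\end{equation}
For a fixed number of particles all these constructions have finitely many terms.

\begin{lemma}\label{Lem:support}
The cohomology sheaves of $\h_k$ are supported on the small diagonal.
\end{lemma}

\paragraph{Proof.} Let $U=U_1\sqcup U_2$, and extend sheaves from $S^NU_i$ to $S^NU$ by zero. Factorization says that $\cF(U)=\cF(U_1)*\cF(U_2)$ as coalgebras. The two projections give a map of Lie algebras
\begin{equation}\label{Eq:sum}
\h(U)\to\h(U_1)\oplus\h(U_2).
\end{equation}
On enveloping algebras it induces the standard map
$$
\Omega\bigl(\cF(U_1)*\cF(U_2)\bigr)\to\Omega\cF(U_1)*\Omega\cF(U_2).
$$
This map is a homotopy equivalence by the Eilenberg--Zilber theorem for cobar complexes~\cite{Mil}. The inverse and the homotopies are universal formulas in the coproducts, so they apply in our category. A Lie algebra is a functorial direct summand of its enveloping algebra, hence~\eqref{Eq:sum} is a quasi-isomorphism. Its target vanishes on $S^iU_1\times S^jU_2$ when $i,j>0$. On any surface, a point outside the small diagonal has a neighborhood of this form. \qed

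\begin{lemma}\label{Lem:classes}
There are integers $b_{kj}$, independent of~$C$ and almost all zero for each~$k$, such that $[\h_k]=-\sum_jb_{kj}[\delta_*K^j]$ in the Grothendieck group of $S^kC$.
\end{lemma}

\paragraph{Proof.} Call a construction {\em natural} if it commutes with open embeddings. Each cohomology sheaf of~$\h_k$ is a natural subquotient of a sum of copies of $\varpi_*\cO_{U^k}$. Let $\cI$ be the ideal of the small diagonal in~$U^k$. By Lemma~\ref{Lem:support} and the Artin--Rees lemma, we may replace $\cO_{U^k}$ by $\cO_{U^k}/\cI^M$ for some~$M$. One~$M$ works for all~$U$, since any two points of Riemann surfaces have isomorphic neighborhoods.

Filter by the powers of~$\cI$. The graded pieces are natural subquotients of sheaves $K^j\otimes W$, where $W$ is a fixed vector space. On $U=\C$, a natural coherent subsheaf of $K^j\otimes W$ is invariant under translations, so it equals $K^j\otimes W'$ for a subspace $W'\subset W$. Using charts, the same description holds on every~$U$. \qed

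\subsection{The generating series}

\paragraph{Proof of Proposition~\ref{Prop:universal}.} Put $\Phi(\cG)=\sum_Nt^N\ch R\pi_*(\cG_N\otimes\bL)$. We have $s^*\bL=\bL\boxtimes\bL$. By the K\"unneth formula, the functor $R\pi_*(\,\cdot\otimes\bL)$ takes convolutions to tensor products and symmetric powers to symmetric powers. Summing a geometric series gives $\Phi(\Omega\cF)=1/\Phi(\cF)$. Hence, by~\eqref{Eq:PBW},
$$
\Phi(\cF)=\exp\Bigl(-\sum_{m\geq1}\frac1m\,\psi^m\Phi(\h)\Bigr),
$$
where the Adams operation $\psi^m$ sends $t$ to $t^m$ and multiplies $H^{2i}$ by~$m^i$.

Now $\delta^*\bL=L^k$, and the Grothendieck--Riemann--Roch formula on the product $C\times\rPic^d(C)$ gives
$$
\ch R\pi_*(K^j\otimes L^k)=kd+(1-2j)(1-g)-k^2\theta.
$$
With $b_k=\sum_jb_{kj}$ and $b'_k=\sum_j(1-2j)b_{kj}$, Lemma~\ref{Lem:classes} yields
$$
\log\Phi(\cF)=\sum_{k,m\geq1}\frac{t^{km}}m\Bigl(kb_kd+b'_k(1-g)-mk^2b_k\theta\Bigr).
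$$
Our degree convention puts a sign $\eps^N$ into the $N$th term of $\Phi(\cF)$. Replacing $t$ by $\eps t$ removes it and gives~\eqref{Eq:universal}. \qed

\section{The spectral curve}

For an incompressible model, all cohomology vanishes when $\mu_1N<d<\mu_2N$. So the coefficients of~\eqref{Eq:universal} vanish on an open cone of pairs $(N,d)$. This section shows that such a vanishing makes $\lambda$ algebraic. The argument adapts the classical passage from a commutative ring of differential operators to an algebraic curve~\cite{BC,Mum}.

\subsection{Vanishing in a cone}

\begin{proposition}\label{Prop:curve}
Let $\lambda\in1+t\,\C[[t]]$ and let $\omega\in\C((t))\,dt$ be nonzero. Suppose that
$$
\Res_{t=0}\,t^{-N}\lambda^d\omega=0
\qquad\text{whenever } N\geq N_0 \text{ and } \mu_1N<d<\mu_2N.
$$
Then $\C(t,\lambda)$ is the function field of a smooth projective curve~$\Sigma$, and $\omega$ is a rational differential on~$\Sigma$. Let $O\in\Sigma$ be the point defined by the inclusion $\C(t,\lambda)\subset\C((t))$, and let $B$ be the set of all other zeros and poles of $t$ and~$\lambda$.
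\begin{enumerate}
\item[\rm(i)] For $P\in B$, the affine function $\ell_P(\mu)=-\ord_Pt+\mu\ord_P\lambda$ is positive on $(\mu_1,\mu_2)$.
\item[\rm(ii)] For all integers $N,d$,
$$
\Res_O\,t^{-N}\lambda^d\omega=-\sum_{P\in B}\Res_P\,t^{-N}\lambda^d\omega.
$$
\end{enumerate}
\end{proposition}

The point of~(ii) is that the poles of~$\omega$ outside $B\cup\{O\}$ do not contribute.

\paragraph{Proof.} Choose Farey neighbors $d'/N'$ and $d''/N''$ in $(\mu_1,\mu_2)$, so that $(N',d')$ and $(N'',d'')$ form a basis of~$\Z^2$. Put
$$
u=t^{-N'}\lambda^{d'},\qquad v=t^{-N''}\lambda^{d''},\qquad A=\C[u,v]\subset\C((t)).
$$
Then $A[(uv)^{-1}]=\C[t^{\pm1},\lambda^{\pm1}]$. The conclusions do not change if we multiply $\omega$ by a power of~$u$. We may therefore assume that
\begin{equation}\label{Eq:annihilate}
\Res_{t=0}f\omega=0\qquad\text{for all } f\in A.
\end{equation}

\paragraph{Algebraicity.} No nonzero $f\in A$ vanishes at $t=0$. Suppose that one did. Since $N'$ and $N''$ are coprime, every large integer is the pole order of a monomial in $u,v$. Multiplying a high power of~$f$ by a suitable monomial, we would get an element of~$A$ whose product with~$\omega$ has a simple pole. This contradicts~\eqref{Eq:annihilate}.

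In each residue class modulo~$N'$, choose an element of~$A$ whose pole order is the least possible in that class. From any nonzero element of~$A$ we can subtract a constant times a power of~$u$ times a chosen element, so as to lower the pole order. By the previous paragraph this process ends at zero. Thus $A$ is generated by $N'$ elements as a $\C[u]$-module.

It follows that $v$ is integral over $\C[u]$ and that $\C(t,\lambda)$ has degree at most~$N'$ over $\C(u)$. This defines~$\Sigma$, and $t$ is a local parameter at~$O$. The function~$u$ has degree at most~$N'$ and a pole of order~$N'$ at~$O$, so it has no other pole. Neither does~$v$, being integral over~$\C[u]$. In particular, $B$ is the set of zeros of~$uv$.

\paragraph{Positivity.} For $P\in B$ we have $N'\ell_P(d'/N')=\ord_Pu\geq0$. The fraction $d'/N'$ can be any rational number in $(\mu_1,\mu_2)$. So $\ell_P$ is a nonzero affine function that is nonnegative on this open interval, which proves~(i).

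\paragraph{Rationality of $\omega$.} The normalization of~$A$ is the ring of regular functions on $\Sigma\setminus O$. Thus $A$ contains the conductor ideal, of the form
$$
I=H^0(\Sigma\setminus O,\cO(-Z))
$$
for an effective divisor~$Z$. For large~$M$, the functional $f\mapsto\Res_{t=0}f\omega$ descends to
$$
\C((t))\big/\bigl(I+t^M\C[[t]]\bigr)=H^1\bigl(\Sigma,\cO(-Z-MO)\bigr).
$$
By Serre duality it is given by a rational differential on~$\Sigma$. The expansion of this differential at~$O$ must be~$\omega$.

\paragraph{The residues.} Let $f=t^{-N}\lambda^d$. The function $uv$ takes finite nonzero values at the poles of~$\omega$ outside $B\cup\{O\}$. Choose a polynomial~$e$ in $uv$ that equals~$1$ to high order at these poles and is divisible by a high power of~$uv$. Then $ef\in A$, so $ef\omega$ has no residue at~$O$. It is also regular on~$B$, and its remaining residues are those of~$f\omega$. Hence the residues of $f\omega$ outside $B\cup\{O\}$ add up to zero. The residue theorem for $f\omega$ now gives~(ii). \qed

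\subsection{The residue formula}

\paragraph{Proof of Theorem~\ref{thm:ch}.} Take $\lambda$ and $\kappa$ from Proposition~\ref{Prop:universal}. The classes $1,\theta,\dots,\theta^g$ are linearly independent. By incompressibility, Proposition~\ref{Prop:curve} therefore applies to each of the nonzero differentials
$$
\omega_j=\kappa^{1-g}(D\log\lambda)^j\,\frac{dt}t,\qquad 0\leq j\leq g.
$$
The curve~$\Sigma$ depends only on~$\lambda$. The case $g=0$ shows that $\kappa$ is a rational function on it.

We may assume $\mu_1<\mu<\mu_2$. For large~$N$ and $d\geq\mu N$ the higher direct images vanish, so $\ch(V)$ is the coefficient of~$t^N$ in~\eqref{Eq:universal}. By Proposition~\ref{Prop:curve}\,(ii), this is the right-hand side of~\eqref{Eq:main} with the sum extended over all of~$B$. If $P\in B$ is not a pole of~$\lambda$, then
$$
\ord_P(t^{-N}\lambda^d)\geq N\ell_P(\mu),
$$
which tends to infinity with~$N$. Such points do not contribute for large~$N$. If $P$ is a pole of~$\lambda$, then $\ell_P(\mu)>0$ forces $\ord_Pt<0$. \qed

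\section{Applying the residue formula}

\subsection{The filling fraction and the shift}

For a pole~$P$ of~$\lambda$ we have $w_P>0$. Define the rational numbers
$$
\nu_P=\frac{\ord_P\lambda}{\ord_Pt},\qquad S_P=\frac{\ord_P\kappa}{\ord_P\lambda}.
$$
Since $\ell_P(\mu_2)\geq0$, we have $0<\nu_P\leq1/\mu_2$. Let $\nu=a/q$ be the largest~$\nu_P$, and let $\cP$ be the set of poles with $\nu_P=\nu$. Put
$$
S=\min_{P\in\cP}S_P,\qquad S_0=\max_{P\in\cP}S_P,
\qquad\text{so that}\quad\sigma(g)=\max_{P\in\cP}\,(1-g)S_P.
$$

At a pole of~$\lambda$, the function $f_{N,d}=t^{-N}\lambda^d\kappa^{1-g}$ has order
\begin{equation}\label{Eq:order}
\ord_Pf_{N,d}=|\ord_P\lambda|\cdot\bigl(N/\nu_P-d-(1-g)S_P\bigr).
\end{equation}
At the same point, $dt/t$ has a simple pole with residue $-w_P$, and $D\log\lambda$ is regular with value~$\nu_P$.

Adding $a$ particles and $q$ flux quanta multiplies $f_{N,d}$ by
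$$
x=t^{-a}\lambda^q.
$$
This function is finite and nonzero on~$\cP$. To bound the degeneracy we have to control its values there.

\subsection{Roots of unity}

\begin{proposition}\label{Prop:roots}
For every $P\in\cP$, the number $x(P)$ is a root of unity.
\end{proposition}

The proof rests on the arithmetic of products with exponents~$kb_k$, which arise from the admissible series of Kontsevich and Soibelman~\cite{KS}. The congruence below is an instance of the integrality of framing~\cite{SVW}. The passage from it to roots of unity is a special case of a theorem of M\"uller~\cite{Mu}. We include both arguments.

\begin{lemma}\label{Lem:congruence}
Let $A_j=[t^{ja}]\lambda^{jq}\in\Z$. If $p$ is an odd prime and $p^r$ divides~$j$, then $A_{pj}\equiv A_j \pmod{p^{2r+2}}$.
\end{lemma}

\paragraph{Proof.} The product formula for~$\lambda$ gives
$$
p\log\lambda(t)-\log\lambda(t^p)=p\,DG,
\qquad
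G=\sum_{k\geq1}\,\sum_{p\nmid m}\frac{b_k}{m^2}(\eps t)^{km}\in\Z_p[[t]].
$$
Put $H=\lambda(t^p)^{jq}$. As $p$ is odd and $p^{r+1}$ divides~$pjq$,
$$
\lambda^{pjq}=H\exp(pjq\,DG)\equiv H+pjq\,H\,DG\pmod{p^{2r+2}}.
$$
Take the coefficient of $t^{pja}$. The first term gives~$A_j$. In the second term write $H\,DG=D(HG)-G\,DH$. The coefficient of $t^{pja}$ in $D(HG)$ is divisible by~$pja$, and all coefficients of $DH$ are divisible by~$pjq$. So the second term contributes a multiple of~$p^{2r+2}$. \qed

\paragraph{Proof of Proposition~\ref{Prop:roots}.} The function~$x$ vanishes on $B\setminus\cP$. At a pole of~$\lambda$ this follows from $\nu_P<\nu$. At any other point of~$B$ it follows from Proposition~\ref{Prop:curve}\,(i), because $\ell_P$ is then nondecreasing and $1/\nu\geq\mu_2$. The residue theorem for $x^j\,dt/t$ gives
$$
A_j=\sum_{P\in\cP}w_P\,x(P)^j=\sum_{i=1}^sW_i\,x_i^j\qquad(j\geq1).
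$$
Here $x_1,\dots,x_s$ are the distinct values of $x$ on~$\cP$, and the $W_i$ are positive integers. The numbers $1/x_i$ are the poles of a rational function with integer Taylor coefficients, so they are algebraic.

Choose a large prime~$p$ that splits completely in the number field generated by the~$x_i$, and embed this field in~$\Q_p$. For large~$p$ the $x_i$ are units and are distinct modulo~$p$. Write $x_i=\tau_ie^{y_i}$, where $y_i\in p\Z_p$ and the $\tau_i$ are distinct $(p-1)$th roots of unity. Expanding the exponentials gives
$$
A_{jp^{r+1}}-A_{jp^r}\equiv(p-1)\,j\,p^r\sum_iW_i\,\tau_i^j\,y_i\pmod{p^{2r+2}}.
$$
By Lemma~\ref{Lem:congruence} the left-hand side is divisible by~$p^{2r+2}$. Letting $r\to\infty$, we get $\sum_iW_i\tau_i^jy_i=0$ for every $j\geq1$. The Vandermonde determinant of the~$\tau_i$ is nonzero, so all $y_i$ vanish and $x_i=\tau_i$. \qed

\subsection{The degeneracy and the Hall conductance}

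For all integers $N,d$ put
$$
F_g(N,d)=-\sum_{P\in\cP}\Res_P\,f_{N,d}\,\frac{dt}t.
$$
By~\eqref{Eq:order}, $F_g$ vanishes if $N/\nu-d>\sigma(g)$, and it equals the sum~\eqref{Eq:Verlinde} if $N/\nu-d=\sigma(g)$. If $N/\nu-d$ stays bounded and $N$ is large, the poles outside~$\cP$ do not contribute to~\eqref{Eq:main}, again by~\eqref{Eq:order}. In this range $\rk V=F_g(N,d)$.

The residue of $x^jf_{N,d}\,dt/t$ at $P\in\cP$ is $x(P)^j$ times a polynomial in~$j$. By Proposition~\ref{Prop:roots}, the function $j\mapsto F_g(N+ja,d+jq)$ is therefore a quasi-polynomial on~$\Z$. If it is nonzero for one~$j$, it is nonzero for infinitely many positive~$j$.

\paragraph{Proof of Theorem~\ref{thm:main}, part A.} Fix $\mu\in(\mu_1,\mu_2)$ and suppose $N/\nu-d>\sigma(g)$, with $N$ large. If $d<\mu N$ there are no states by hypothesis. If $d\geq\mu N$, the order~\eqref{Eq:order} is positive at every pole of~$\lambda$, so $V=0$ by Theorem~\ref{thm:ch}.

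Next, $F_g$ is not identically zero. The ring $\C[t^{\pm1},\lambda^{\pm1}]$ contains $I[(uv)^{-1}]$, in the notation of the proof of Proposition~\ref{Prop:curve}. By the Riemann--Roch theorem, allowing a high pole at~$O$, it thus contains functions with any prescribed orders at the points of~$\cP$. Choose one whose product with $\kappa^{1-g}dt/t$ has a simple pole at one point of~$\cP$ and is regular at the others. The sum of its residues over~$\cP$ is nonzero, and it is a linear combination of values of~$F_g$.

The numbers $N/\nu-d$ with $F_g(N,d)\neq0$ lie in $\frac1a\Z$ and are bounded above. By the remarks before the proof, the largest of them is the largest value attained by states for infinitely many~$N$. It depends only on~$g$.

For $g=1$ it equals $\sigma(1)=0$, because $F_1(0,0)=\sum_{P\in\cP}w_P>0$. Finally, choose integers $m\geq1$, $N_1$, $d_1$ with $N_1/\nu-d_1=-mS$. The function $h=t^{-N_1}\lambda^{d_1}\kappa^{-m}$ is finite on~$\cP$ and is nonzero at the points where $S_P=S$. For $g=1+im$ with $i\geq1$, the pair $(iN_1,id_1)$ satisfies $N/\nu-d=\sigma(g)$, and
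$$
F_g(iN_1,id_1)=\sum_{P\in\cP}w_P\,h(P)^i.
$$
The weights are positive, so by Vandermonde this sum cannot vanish for $|\cP|$ consecutive values of~$i$. \qed

\paragraph{Proof of Theorem~\ref{thm:main}, parts B and C.} In the completely filled case the differential in~\eqref{Eq:main} has at most simple poles on~$\cP$. Hence
$$
\ch(V)=e^{-\nu\theta}\sum_{P\in\cP}w_P\,f_{N,d}(P).
$$
This proves~C and formula~\eqref{Eq:Verlinde}. Consecutive completely filled pairs differ by $(a,q)$. Passing from one to the next multiplies each term by the root of unity~$x(P)$, so the rank is periodic.

On an abelian variety the Euler characteristic is the integral of the Chern character, and $\int\theta^g=g!$. Thus $\chi(V)=(-a/q)^g\rk V$. This is an integer, so $q^g$ divides $\rk V$.

The divisors of $t$ and~$\lambda$ have degree zero, while $\ord_Ot=1$ and $\ord_O\lambda=0$. Therefore $\sum_{P\in B}\ell_P(\mu_1)=1$. All terms are nonnegative, and $\ell_P(\mu_1)=w_P(1-\mu_1\nu)$ for $P\in\cP$. In genus~$1$ we conclude that
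$$
\rk V\leq\sum_{P\in\cP}w_P\leq\frac1{1-\mu_1\nu}.
$$
\qed

\subsection{Projective flatness}

We may assume $g\geq1$ and $V\neq0$. Define the slope of a nonzero torsion-free sheaf~$W$ on $\rPic^d(C)$ by
$$
\mathrm{sl}(W)=\frac{c_1(W)\cdot\theta^{g-1}}{g!\,\rk W}.
$$
We use three known facts.
\begin{enumerate}
\item For $d\geq2g$ the Picard bundle~$E$, with fibers $H^0(C,L)$, is stable with respect to~$\theta$ (Ein--Lazarsfeld~\cite{EL}). Its rank is $d+1-g$ and $c_1(E)=-\theta$.
\item Over~$\C$, tensor products of semistable bundles are semistable.
\item A semistable vector bundle~$W$ on a complex projective manifold with $\ch_2(W)=c_1(W)^2/(2\rk W)$ is projectively flat. That is, $\P(W)$ comes from a representation of the fundamental group in $\mathrm{PGL}(\rk W,\C)$. See \cite[\S1]{JR}, which builds on~\cite{Si}.
\end{enumerate}

\paragraph{Proof of Theorem~\ref{thm:main}, part D.} Forgetting the vanishing conditions and the symmetry embeds $V$ in $(E^{\oplus n})^{\otimes N}$. This bundle is semistable, so every nonzero subsheaf $W\subset V$ satisfies
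$$
\mathrm{sl}(W)\leq-\frac N{d+1-g}=-\nu+O(1/N).
$$
By part~C, $\mathrm{sl}(V)=-\nu$. If $W$ had a larger slope, then comparing denominators would give
$$
\mathrm{sl}(W)\geq-\nu+\frac1{q\,g!\,\rk V}.
$$
The rank of $V$ is bounded by part~B, so the two inequalities are incompatible for large~$N$. Hence $V$ is semistable. Part~C gives the required identity for $\ch_2(V)$, and $V$ is projectively flat. \qed

\section{Anyon models}

\subsection{The Nadel vanishing}

Let $\Delta\subset U^N$ be the union of the pairwise diagonals. The anyon model is the (anti)invariant part of $\varpi_*\bigl(\cJ(c\Delta)\otimes(\C^n)^{\otimes N}\bigr)$, where $\cJ$ denotes the multiplier ideal. It is a model because multiplier ideals are coherent, local and compatible with products.

By the theorem of Musta\c{t}\u{a}~\cite{Mus}, in the form given by Teitler~\cite{Te}, a function belongs to $\cJ(c\Delta)$ if and only if, for each $m\geq2$, its order of vanishing along every diagonal $z_{i_1}=\dots=z_{i_m}$ is strictly greater than
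\begin{equation}\label{Eq:threshold}
c\,\frac{m(m-1)}2-(m-1).
\end{equation}

\paragraph{Proof of Theorem~\ref{thm:anyon}.} Let $\xi$ be the sum of the pull-backs to~$C^N$ of the point class of~$C$. It is ample. Let $\theta_N$ be the pull-back of the theta class by the Abel--Jacobi map. It is nef. The first Chern class computation of~\cite[Section~3]{KZ} gives $[\Delta]=(N+g-1)\xi-\theta_N$. Thus
$$
c_1(L^{\boxtimes N})-c_1(K_{C^N})-c[\Delta]=c\,\theta_N+\bigl(d-2g+2-c(N+g-1)\bigr)\xi.
$$
If $\mu_1>c$, this class is ample for large~$N$ and $d>\mu_1N$. Nadel's theorem \cite[Theorem~9.4.8]{Laz} then gives $H^i(C^N,L^{\boxtimes N}\otimes\cJ(c\Delta))=0$ for $i\geq1$. For irrational~$c$, apply it to a slightly larger rational number, which for fixed~$N$ defines the same ideal. The cohomology of $\cF_N\otimes\bL$ is a direct summand of a sum of copies of these groups, so it vanishes too.

It remains to see that a nonzero state~$\psi$ on~$C$ gives one on the sphere with the same $N$ and~$d$. Choose a local coordinate and a trivialization of~$L$ at a point of~$C$. The space $H^0(C,L)$ has a basis with distinct orders of vanishing at this point, all at most~$d$. Expanding $\psi$ in products of basis elements, we see that its lowest homogeneous part~$\psi_0$ is a nonzero polynomial of degree at most~$d$ in each variable. It has the symmetry of~$\psi$. The ideals of the diagonals are homogeneous, so $\psi_0$ vanishes along each diagonal at least to the same order as~$\psi$. By~\eqref{Eq:threshold}, $\psi_0$ is a state on~$\P^1$. \qed

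\subsection{Computations}\label{Ssec:comp}

\begin{example}[Laughlin and Halperin states]
Let $c=m$ be an integer and $\eps=(-1)^{m+1}$. A state on the sphere is $\prod(z_i-z_j)^m$ times an antisymmetric polynomial of degree at most $d-m(N-1)$ in each variable. The Pauli principle gives $N\leq n(d-m(N-1)+1)$. So Theorem~\ref{thm:anyon} applies with any $\mu_2\in(m,m+1/n)$.

For $n=1$ and $b=m+1$, the last computation of~\cite{KZ} can be rewritten as~\eqref{Eq:universal} with
$$
t=\frac z{(1-z)^b},\qquad\lambda=\frac1{1-z},\qquad\kappa=\frac1{(1-z)^b\,(1+(b-1)z)}.
$$
The spectral curve is $\lambda^b-\lambda^{b-1}=t$, the equation of Haldane--Wu exclusion statistics~\cite{Wu}. The only pole of~$\lambda$ is $z=1$. We read off $\nu=1/b$, $S=S_0=b$ and $\rk V=b\cdot b^{g-1}$. As $\mu_1$ can be taken arbitrarily close to $b-1$, the bound on the torus degeneracy in Theorem~\ref{thm:main} is sharp.
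\end{example}

A link between square integrability and the vanishing conditions of $\mathfrak{sl}_2$ conformal blocks goes back to Ramadas~\cite{Ra}. In our setting it takes the following form.

\begin{proposition}
Let $n=1$, $\eps=(-1)^M$ and $c=M+2/(k+1)$. The anyon model consists of the functions $\varphi\prod(z_i-z_j)^M$, where $\varphi$ is symmetric and vanishes whenever $k+1$ variables coincide. This model is incompressible.
\end{proposition}

\paragraph{Proof.} We first recall the exclusion rule of~\cite{FS}. Let $\varphi$ be a nonzero symmetric polynomial in $m$ variables that vanishes when $k+1$ of them coincide. Among its monomials take one, with exponents $a_1\leq\dots\leq a_m$, that maximizes $\sum a_i^2$. We claim that $a_{i+k}\geq a_i+2$.

Otherwise $k+1$ of the exponents differ by at most one. Set the corresponding variables equal. Any other monomial with the same restriction is either a permutation of ours, with the same coefficient, or has a larger sum of squares and so does not occur. Thus the restriction is nonzero, a contradiction.

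The claim gives $a_i\geq2\lfloor(i-1)/k\rfloor$. Hence
\begin{equation}\label{Eq:exclusion}
a_m\geq\frac{2(m-k)}k,\qquad\sum_{i=1}^ma_i\geq\frac{m(m-k)}k.
\end{equation}

To identify the model we may divide by $\prod(z_i-z_j)^M$ and assume $M=0$. The number~\eqref{Eq:threshold} is then $(m-1)(m-k-1)/(k+1)$. It is negative for $2\leq m\leq k$ and zero for $m=k+1$. So every germ in the model vanishes when $k+1$ variables coincide. Conversely, take a symmetric germ with this property and expand it in the $m$ colliding variables at a point of an $m$-fold diagonal, $m>k$. By~\eqref{Eq:exclusion} its lowest homogeneous part has degree at least $m(m-k)/k$, which exceeds~\eqref{Eq:threshold}.

Finally, the first inequality of~\eqref{Eq:exclusion} shows that a state on the sphere requires $d\geq M(N-1)+2(N-k)/k$. Since $M+2/k>c$, Theorem~\ref{thm:anyon} applies. \qed

\begin{example}[Moore--Read states]
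Take $k=2$ and $M=0$. By~\cite{FS,FJMM}, the states on the sphere are counted by the sequences $(n_0,\dots,n_d)$ of nonnegative integers with $n_i+n_{i+1}\leq2$ and $\sum n_i=N$. Their generating function is the upper left entry of $T^{d+2}$, where
$$
T=\begin{pmatrix}1&t&t^2\\1&t&0\\1&0&0\end{pmatrix}.
$$
Two eigenvalues of~$T$ vanish at $t=0$, so they do not affect a given coefficient once $d$ is large. The third is~$\lambda$, and it satisfies $(\lambda-t)^2(\lambda+t)=\lambda^2$. Putting $t=z\lambda$, we find
$$
\lambda=\frac1{(1-z)^2(1+z)},\qquad\kappa=\frac{\lambda^2}{1+z+2z^2}.
$$
The poles of~$\lambda$ are $z=1$, with $w_P=2$, and $z=-1$, with $w_P=1$. Both have $\nu_P=1$ and $S_P=2$. The function $x=1/z$ takes the values $\pm1$ there, as Proposition~\ref{Prop:roots} requires. For large $N=d+2(1-g)$, formula~\eqref{Eq:Verlinde} gives
$$
\rk V=2\cdot4^{g-1}+(-1)^N2^{g-1}=2^{g-1}\bigl(2^g+(-1)^N\bigr).
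$$
This is the number of even or odd spin structures on~$C$, the degeneracy predicted by Read and Green~\cite{RG}. Here it has been obtained from a count on the sphere alone.
\end{example}

\end{document}
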